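\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbf{n}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Extinction time and width]{Upper and lower bounds for the extinction time of the Ricci flow in terms of the width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53E20; Secondary 53C42}
\keywords{Ricci flow, finite extinction, width, pinching}

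\begin{abstract}
We improve both constants in the Colding--Minicozzi inequality for the width of a $3$--manifold under the Ricci flow. This lowers the power of the width in the bound for the extinction time from $4$ to $1/(3-e)<3.55$. Examples on the $3$--sphere show that no power below $2+\sqrt2>3.41$ is possible.
\end{abstract}

\maketitle

\section{Introduction}

Perelman \cite{Pe1} and Colding--Minicozzi \cite{CM1} proved that the Ricci flow on a $3$--manifold without aspherical summands disappears after a finite time. This note is about how long that can take. The argument of \cite{CM1} follows the area of a min--max $2$--sphere and combines the Gauss--Bonnet theorem with the lower bound for the scalar curvature. These two ingredients cannot be sharp together: the scalar curvature bound is modeled on hyperbolic space, while the ambient curvature along a minimal sphere is positive on average. We turn this into a better inequality, and then show by examples that little room for improvement remains.

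Let $M^3$ be closed, orientable, prime and non--aspherical. A \emph{sweep--out} is a continuous path in $C^0\cap W^{1,2}(\Sp^2,M)$ that begins and ends at constant maps. Fix one that represents a nontrivial element of $\pi_3(M)$. The \emph{width} $W(g)>0$ is the infimum, over homotopic sweep--outs, of the largest energy of a slice; using area instead of energy gives the same number \cite{CM2}. On $\Sp^3$ we use sweep--outs of degree one. If $g(t)$ is a Ricci flow and $R\geq -3/(2C)$ at $t=0$, then by \cite{CM1,CM2}
\begin{equation}\label{e:CM}
\frac{d}{dt}W(g(t))\leq -4\pi+\frac{3}{4(t+C)}\,W(g(t))\, .
\end{equation}
Derivatives of $W$ always mean the limsup of forward difference quotients. The coefficient $3/4$ also appears in the area estimates of \cite{Ha3,Pe1,Ba}, and we know of no earlier improvement of either constant in \eqref{e:CM}.

For $z\geq0$ and $0<\theta\leq1$ set
\begin{equation}\label{e:gamma}
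b(z)=\frac{e^z-1-z}{z^2}\, ,\qquad
\gamma(\theta)=\max_{z\geq0}\; b(z)\Big(1-\frac{\theta\,(z-1)}{2}\Big)\, .
\end{equation}
We will see that $\gamma(1)=3/4$, and that the minimum of $\gamma$ is $e-2$, attained at $\theta_0=2(3-e)/(e-2)$.

\begin{theorem}\label{t:upper}
Let $g(t)$ be a Ricci flow on $M$. Let $C=0$, or let $C>0$ be such that $g(0)$ has sectional curvature at least $-1/(4C)$. Then for $t>0$ and every $\theta\in(0,1]$
\begin{equation}\label{e:family}
\frac{d}{dt}W(g(t))\leq -4\pi(2-\theta)+\frac{\gamma(\theta)}{t+C}\,W(g(t))\, .
\end{equation}
In particular,
\begin{equation}\label{e:main}
\frac{d}{dt}W(g(t))\leq -\frac{8\pi(2e-5)}{e-2}+\frac{e-2}{t+C}\,W(g(t))\, .
\end{equation}
\end{theorem}

The two constants in \eqref{e:main} are $4.86\ldots\times\pi$ and $0.718\ldots$, so both are better than those in \eqref{e:CM}. As $\theta\to0$ the constant term in \eqref{e:family} tends to $-8\pi$, the rate for a cross--section of a shrinking cylinder. Since $C=0$ is always allowed, the next estimate requires no more of the initial metric than \eqref{e:CM} does.

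\begin{corollary}\label{c:upper}
Suppose that $\pi_1(M)$ is finite and $g(0)$ has $R\geq-3/(2C)$, where $C>0$. Then the extinction time $T$ of the Ricci flow with surgery satisfies
\begin{equation}\label{e:T}
T\leq C\Big(1+\frac{W(g(0))}{10\pi C}\Big)^{1/(3-e)}\, .
\end{equation}
\end{corollary}

For comparison, \eqref{e:CM} gives $T+C\leq C\,(1+W(g(0))/(16\pi C))^4$.

We state the lower bound for the singular Ricci flow. This is the limit of the flows with surgery as the surgery parameter goes to zero \cite{KL}, and it is unique \cite{BK}. Thus \eqref{e:T} also holds for the singular flow, and the following also holds for all sufficiently fine flows with surgery.

\begin{theorem}\label{t:lower}
There is a constant $c$ such that, for every $T\geq1$, some metric $g$ on $\Sp^3$ with sectional curvature at least $-1$ and
\[
W(g)\leq c\,T^{\,1-1/\sqrt2}
\]
has a singular Ricci flow that is not extinct at time $T$.
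\end{theorem}

In particular, after scaling, the width alone does not bound the extinction time on $\Sp^3$. Let $p_*$ be the infimum of those $p$ for which the extinction time of every metric on $\Sp^3$ with $R\geq-6$ is at most a fixed multiple of $(1+W)^p$. Round spheres and \eqref{e:CM} give $1\leq p_*\leq4$. Our results give
\begin{equation}\label{e:pstar}
3.414\ldots=2+\sqrt2\;\leq\; p_*\;\leq\;\frac1{3-e}=3.549\ldots\, .
\end{equation}
We have not been able to close this gap. We conjecture that $p_*=2+\sqrt2$, corresponding to the coefficient $1/\sqrt2=0.707\ldots$ in place of $e-2$. With symmetry we can prove that this is the optimal coefficient.

\begin{theorem}\label{t:rot}
If $g(0)$ is a rotationally symmetric metric on $\Sp^3$ or $\Sp^2\times\Sp^1$ and $C$ is as in Theorem \ref{t:upper}, then
\begin{equation}\label{e:rot}
\frac{d}{dt}W(g(t))\leq -8\pi(2-\sqrt2)+\frac{1}{\sqrt2\,(t+C)}\,W(g(t))\, .
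\end{equation}
On $\Sp^2\times\Sp^1$ this is false with any coefficient smaller than $1/\sqrt2$, even if the constant term is dropped.
\end{theorem}

Theorem \ref{t:upper} rests on an estimate of the type discovered by Hamilton \cite{Ha2,Ha3} and Ivey \cite{Iv}, proved by Hamilton's method. Lower bounds of order $1/t$ for weighted sums of curvature eigenvalues, with unspecified constants, are due to B.-L. Chen \cite[Corollary 2.3]{Ch}; see also \cite{CXZ}. What we need is the exact constant. The passage from minimal spheres to the width is that of \cite{CM1,CM2}. The examples are built from torus--invariant flows, a class studied in \cite{Ha2,LS}, and are controlled by a pseudolocality estimate for collapsed regions proved in the appendix.

\section{Pinching and the area of minimal $2$--spheres}

Let $k_1\geq k_2\geq k_3$ be the eigenvalues of the curvature operator, normalized to be sectional curvatures. For a unit vector $\nn$, let $K_M(\nn)$ be the sectional curvature of $\nn^\perp$, so that $R/2=K_M(\nn)+\Ric(\nn,\nn)$. For $0<\theta\leq1$ put
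\begin{equation}\label{e:F}
F_\theta=\theta k_1+k_2+k_3=\min_{\nn}\,\big[\theta K_M(\nn)+\Ric(\nn,\nn)\big]\, .
\end{equation}
This is a concave function of the curvature operator.

We first describe $\gamma$ in terms of the plane curve
\[
x(z)=\tfrac12(z-1)\,b(z)\, ,\qquad y(z)=b(z)\, ,\qquad z\geq0\, .
\]
The definition of $b$ gives
\begin{equation}\label{e:b}
b(z)=\int_0^1(1-s)\,e^{sz}\,ds\, ,\qquad z\,b'=1+(z-2)\,b\, .
\end{equation}

\begin{lemma}\label{l:curve}
We have $x_z>0$. The slope $\theta(z)=y_z/x_z$ decreases strictly from $1$ to $0$, and $\gamma(\theta(z))=y(z)-\theta(z)\,x(z)$.
\end{lemma}

\begin{proof}
First, $2x_z=\int_0^1(1-s)(1-s+sz)e^{sz}\,ds>0$. Next, $2/\theta=z-1+b/b'$. This equals $2$ at $z=0$, tends to infinity, and has derivative $(2b'^2-bb'')/b'^2$. With $\xi=s+s'$ and $\eta=s-s'$,
\[
2b'^2-bb''=\frac1{16}\int_0^1\!\!\int_0^1(\xi^2-3\eta^2)\,\big((2-\xi)^2-\eta^2\big)\,e^{z\xi}\,ds\,ds'\, .
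\]
Fix $\xi\in(0,2)$. On $|\eta|\leq\xi$, the function $\xi^2-3\eta^2$ has mean zero and decreases in $|\eta|$, while the weight $((2-\xi)^2-\eta^2)_+$ is nonconstant and nonincreasing in $|\eta|$. So the integral is positive. The curve is therefore a strictly concave graph, and $\gamma(\theta)=\max\,(y-\theta x)$ is attained where the slope is $\theta$.
\end{proof}

Taking $z=0$ gives $\gamma(1)=3/4$. Taking $z=1$, where $x=0$, $b=e-2$ and $b'=3-e$, gives $\gamma(\theta_0)=e-2$. The same two values of $z$ in \eqref{e:gamma} show that
\begin{equation}\label{e:glow}
\gamma(\theta)\geq\frac{2+\theta}{4}\qquad\text{and}\qquad\gamma(\theta)\geq e-2\, .
\end{equation}

Fix $\theta_1=\theta(z_1)\in(0,1)$. For $C>0$, call a metric \emph{$C$--pinched} if $F_\theta\geq-\gamma(\theta)/C$ everywhere, for all $\theta\in[\theta_1,1]$. By \eqref{e:glow}, a metric with sectional curvature at least $-1/(4C)$ is $C$--pinched.

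\begin{proposition}\label{p:pinch}
Let $g(t)$ be a Ricci flow on a closed $3$--manifold. If $g(0)$ is $C$--pinched, then $g(t)$ is $(t+C)$--pinched.
\end{proposition}

\begin{proof}
The conditions on $(t+C)\Rm$ define a closed, convex, $O(3)$--invariant set. By Hamilton's maximum principle \cite[Section 4]{Ha1}, it is enough to show that they are preserved by the system $\dot k_1=2(k_1^2+k_2k_3)$ and its cyclic permutations. This system keeps the $k_i$ in order. Put
\[
x=(t+C)k_1\, ,\qquad y=-(t+C)(k_2+k_3)\, ,\qquad d=(t+C)(k_2-k_3)\, .
\]
With respect to $\log(t+C)$ we get $x'=X-d^2/2$ and $y'=Y-d^2$, where
\[
X=x+2x^2+\tfrac12y^2\, ,\qquad Y=y+2xy-y^2\, .
\]
Hence
\[
(\theta x-y)'=N_\theta+(1-\theta/2)\,d^2\geq N_\theta\, ,\qquad N_\theta:=\theta X-Y\, .
\]

By Lemma \ref{l:curve}, the pinched region in the $(x,y)$--plane lies below a $C^1$ graph. This graph consists of the arc $0\leq z\leq z_1$ of our curve and the tangent rays at its two ends. It suffices to check that $N_\theta\geq0$ at each point of the graph, with $\theta$ the slope at that point.

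Along the curve, \eqref{e:b} gives
\begin{equation}\label{e:traj}
(X,Y)=z\,b\,(x_z,y_z)\, ,
\end{equation}
so $N_{\theta(z)}(x(z),y(z))=0$. This handles the arc. For the rays, consider
\[
q(\xi)=N_{\theta(z)}\big(x(z)+\xi,\;y(z)+\theta(z)\,\xi\big)\, .
\]
This is a quadratic with $q(0)=0$ and leading coefficient $\theta^2+\theta^3/2>0$. Differentiating $N_{\theta(z)}(x(z),y(z))=0$ in $z$ gives $\theta_zX+x_z\,q'(0)=0$. By \eqref{e:traj}, $q'(0)=-z\,b\,\theta_z$. For $z=0$ this vanishes, so $q\geq0$ everywhere. For $z=z_1$ it is nonnegative, so $q\geq0$ for $\xi\geq0$.
\end{proof}

Since $\theta_1$ is arbitrary, under the hypotheses of Theorem \ref{t:upper} we get
\begin{equation}\label{e:pinch}
F_\theta\geq-\frac{\gamma(\theta)}{t+C}\qquad\text{for all }\theta\in(0,1]\, .
\end{equation}
For $C=0$, this follows because every metric on $M$ is $C'$--pinched for some $C'>0$.

\begin{lemma}\label{l:area}
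Suppose that $F_\theta\geq-\Gamma$ on $M$ at time $t$. If $\Sigma$ is a nonconstant branched minimal $2$--sphere for $g(t)$, then
\[
\frac{d}{dt}\Area_{g(t)}(\Sigma)\leq-4\pi(2-\theta)+\Gamma\,\Area_{g(t)}(\Sigma)\, .
\]
\end{lemma}

\begin{proof}
For any surface with unit normal $\nn$,
\begin{equation}\label{e:dA}
\frac{d}{dt}\Area_{g(t)}(\Sigma)=-\int_\Sigma\big[2K_M(\nn)+\Ric(\nn,\nn)\big]\, .
\end{equation}
By \eqref{e:F}, this is at most $\Gamma\Area(\Sigma)-(2-\theta)\int_\Sigma K_M(\nn)$. Since $\Sigma$ is minimal, the Gauss equation gives $K_M(\nn)\geq K_\Sigma$. Finally, $\int_\Sigma K_\Sigma$ is $4\pi$ plus $2\pi$ times the total order of branching.
\end{proof}

\section{Upper bounds for the extinction time}\label{s:upper}

We use the following result from \cite[Theorem 1.14]{CM2} and the paragraph after it. For each metric $g$, the given homotopy class contains sweep--outs $\sigma^j$ whose maximal energies tend to $W(g)$ and which have this property: if $j\to\infty$ and $\Area(\sigma^j(s_j))\to W(g)$, then a subsequence of the $\sigma^j(s_j)$ converges as varifolds to a finite union of branched minimal $2$--spheres of total area $W(g)$.

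\begin{proof}[Proof of Theorem \ref{t:upper}]
Fix $t>0$ and a sequence $h_i\downarrow0$, and write $W(t)=W(g(t))$. Take the $\sigma^j$ for $g(t)$, and choose $j_i\to\infty$ so that all slices of $\sigma^{j_i}$ have $g(t)$--area at most $W(t)+h_i^2$. Let $f_i$ be a slice of $\sigma^{j_i}$ of largest $g(t+h_i)$--area, and let $D(f_i)$ be the right side of \eqref{e:dA} for $f_i$. Then
\[
W(t+h_i)\leq\Area_{g(t+h_i)}(f_i)\leq W(t)+h_i\,D(f_i)+O(h_i^2)\, .
\]
Since $W$ is continuous, $\Area_{g(t)}(f_i)\to W(t)$. So a subsequence of the $f_i$ converges to a nonempty union of branched minimal spheres of total area $W(t)$. The functional $D$ is continuous under varifold convergence. Applying Lemma \ref{l:area} and \eqref{e:pinch} to each sphere gives \eqref{e:family}. The choice $\theta=\theta_0$ gives \eqref{e:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:upper}]
Take $\theta_1=\theta_0$. After rescaling, the region altered by a surgery is $C^2$--close to part of the standard cap. The cap has nonnegative sectional curvature and uniformly positive scalar curvature, so $F_\theta>0$ on this region for all $\theta\in[\theta_0,1]$. Thus surgery preserves pinching, as well as the lower bound for $R$.

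Every component of the flow has finite fundamental group, so the surgery spheres separate. Each component present after a surgery receives maps of degree one from its predecessor, with Lipschitz constants tending to at most one as we approach the surgery time; see \cite[1.3--1.5]{Pe1} and \cite[Proposition 15.12]{MT}. These maps take sweep--outs of nonzero degree to sweep--outs of nonzero degree. Hence, along the history of any component, the width is positive and does not jump up.

Suppose that some component is present at a time $T\geq C$. On $[0,C]$, \eqref{e:CM} gives $W(C)\leq2^{3/4}W(0)$. On $[C,T]$ we use \eqref{e:main} with zero time shift. Writing $\alpha=8\pi(2e-5)/(e-2)$, it says that $(t^{2-e}W)'\leq-\alpha\,t^{2-e}$. Integrating,
\[
0\leq 2^{3/4}\,C^{2-e}\,W(0)-\frac{\alpha}{3-e}\big(T^{3-e}-C^{3-e}\big)\, .
\]
Since $2^{3/4}(3-e)/\alpha<1/(10\pi)$, this gives \eqref{e:T}.
\end{proof}

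\section{Lower bounds for the extinction time}\label{s:lower}

The examples come from flows in which a flat minimal torus grows quickly. Consider a Ricci flow of the form $ds^2+e^{2u}h$, where $h$ is a surface metric of constant curvature $\kappa\in\{0,1\}$, $s$ is arclength at time $t$, and $u$ is constant on the surfaces. Put
\[
K=\kappa\,e^{-2u}\, ,\qquad p=u_s\, ,\qquad w=u_{ss}\, .
\]
Planes tangent to the surfaces have curvature $k=K-p^2$, and planes containing $\partial_s$ have curvature $l=-w-p^2$. The flow is $\partial_tu=-k-l$, $\partial_t\,ds=-2l\,ds$.

Let $\Box=\partial_t-\Delta$, where $\Delta=\partial_s^2+2p\,\partial_s$ on functions of $s$. Then $\Box(\psi_s)=(\Box\psi)_s-2p^2\psi_s$, and therefore
\begin{equation}\label{e:warp}
\Box u=-K\, ,\qquad\Box p=2pK-2p^3\, ,\qquad\Box w=2wK-4p^2K-8p^2w\, .
\end{equation}
When $\kappa=0$, the quantity $Q=w+\sqrt2\,p^2$, which is of Li--Yau type \cite{LY}, satisfies
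\begin{equation}\label{e:Q}
\Box Q=-8p^2w-4\sqrt2\,p^4-2\sqrt2\,w^2=-2\sqrt2\,Q^2\, .
\end{equation}
The function
\[
U(x)=\tfrac1{\sqrt2}\log\cosh\big(x/\sqrt2\big)
\]
has $U''+\sqrt2\,U'^2=1/(2\sqrt2)$. Although we will not use it, the metric $dx^2+e^{2U}(dy^2+d\varphi^2)$ is an expanding soliton with two hyperbolic ends. It differs from the cusped gradient soliton of \cite{Ra}.

\begin{lemma}\label{l:model}
For every $T$ there is a smooth periodic function $u_0\geq0$ with $u_0(0)=0$ and $|u_0'|,|u_0''|\leq1$ such that the Ricci flow $\bar g(t)$ on $\RR^3$ starting at $dx^2+e^{2u_0(x)}(dy^2+d\varphi^2)$ exists for all time, has sectional curvatures in $[-2,2]$, and satisfies
\begin{equation}\label{e:m}
e^{2u}\geq m(t)^2:=\tfrac12\,(1+t)^{1/\sqrt2}\qquad\text{for }0\leq t\leq T+1\, .
\end{equation}
\end{lemma}

\begin{proof}
Let $L$ be large. Take $u_0=U$ on $[-L,L]$ and extend it with period $2L+4$, so that $u_0\geq U(L)$ on $[L,L+4]$ and $|u_0'|,|u_0''|\leq1$. We may work on a compact quotient. By \eqref{e:warp}, the bounds $|p|,|w|\leq1$ persist. This gives the curvature bound and long time existence.

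Let $Q_0=1/(2\sqrt2\,(1+t))$ and $Z=Q_0-Q$. By \eqref{e:Q}, $\Box Z=-2\sqrt2\,(Q_0+Q)Z$. Since $Q\geq-1$, we get $\Box Z\leq3Z$ wherever $Z>0$. On the other hand,
\[
\Box e^{4t+u}=(4-p^2)\,e^{4t+u}\geq3\,e^{4t+u}\, .
\]
Initially $Z=0$ on $[-L,L]$ and $Z<2$ everywhere. So the maximum principle gives $Z\leq2e^{-U(L)}e^{4t+u}$.

At a spatial minimum of $u$ we have $\partial_tu=w=Q\leq1$. Hence $\min u\leq t$ and, for almost every $t$,
\[
\frac{d}{dt}\min u\geq Q_0-2e^{-U(L)}e^{5t}\, .
\]
Integrating gives \eqref{e:m} when $L$ is large.
\end{proof}

We now make the $\varphi$--direction a very short circle and cap off a long box in $\bar g(0)$ to get a $3$--sphere. The surfaces $\{x=\text{const}\}$ become long, thin $2$--spheres. The caps eat into these from both ends, but the growth in \eqref{e:m} slows the process down.

\begin{proof}[Proof of Theorem \ref{t:lower}]
Fix $T\geq1$, let $u_0$ be given by Lemma \ref{l:model}, and let $P$ be its period. We construct metrics depending on a parameter $\ell\to0$. Below, $c$ denotes universal constants, while the constants in $O(\cdot)$ may depend on $T$ but not on $\ell$. Put $X=\ell^{-3}$ and $Y=a/\ell$, where $a\geq 1$ will be chosen in Step 3.

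\smallskip
\emph{Step 1: The metric.} Let $L_1=1+\max u_0$. Let $0\leq\chi(x,y)\leq1$ be a cutoff that equals one on $[-X,X]\times[-Y,Y]$, vanishes outside the rectangle enlarged by $L_1$, and has $|\nabla\chi|+|\nabla^2\chi|\leq c/L_1$. Then $v=\chi u_0$ satisfies $v\geq0$ and $|\nabla v|+|\nabla^2v|\leq c$.

Let $D$ be the rectangle enlarged by $L_1+2$, with its corners rounded at unit scale. Change the Euclidean metric near the corners, in a fixed way and away from the support of $v$, to get a metric $g_D$ that is a product on a collar of $\partial D$. Let $r$ be the distance to $\partial D$. Fix a smooth concave function $\psi$ with $\psi(r)=2\pi r$ near $0$ and $\psi=1$ on $[1,\infty)$. On $D\times(\RR/\ell\ZZ)$ set
\[
g=g_D+(e^{2v}-1)\,dy^2+e^{2v}\,\psi(r/\ell)^2\,d\varphi^2\, .
\]
Collapsing the circles over $\partial D$ gives a smooth metric on $\Sp^3$.

Where $r\leq\ell$, this metric is the product of a circle and a cap of nonnegative curvature. Elsewhere its curvature is bounded by $c$, because $v\geq0$ and the first two derivatives of $v$ are bounded. So all sectional curvatures are at least $-c$. Moreover, $g=\bar g(0)$ on the box $\cP_0=\{|x|\leq X,\ |y|\leq Y\}$.

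\smallskip
\emph{Step 2: The width.} Over an arc in $D$ with endpoints on $\partial D$ lies a $2$--sphere. Its area is $\ell$ times the integral of $e^v\psi$ along the arc, so pieces of the arc in $\partial D$ contribute nothing. We may treat $D$ as a rectangle, since a fixed bi--Lipschitz map near the corners changes these integrals by $O(1)$.

Let $x_0<\dots<x_n$ consist of the two sides of the rectangle and the multiples of $P$ between them. Then $v=0$ on every line $x=x_j$. Sweep the strip $x_j\leq x\leq x_{j+1}$ by staircases: go up $x=x_{j+1}$ to height $\eta$, cross horizontally to $x=x_j$, and continue to the top. Here $\eta$ runs from the bottom to the top. The vertical parts contribute at most $2Y+O(1)$ to the integral, and the horizontal part $O(1)$.

Do this for each strip in turn, adding or retracting pieces of $\partial D$ between strips and at the two ends. The result is a sweep--out by Lipschitz spheres. It has degree one, since a generic point is passed exactly once. Hence, for small $\ell$,
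\begin{equation}\label{e:Wa}
W(g)\leq 2a+O(\ell)\leq3a\, .
\end{equation}

\smallskip
\emph{Step 3: Survival.} We will apply Proposition \ref{p:local}, rescaled by a fixed factor so that its curvature hypothesis allows twice the bound for $\bar g$. Let $\tau\leq1$ and $N$ be the resulting universal constants. Put $t_j=j\tau$, $m_j=m(t_j)$ and $J=\lceil T/\tau\rceil$, and define
\[
\cP_j=\{|x|\leq X-j\ell^{-2},\ |y|\leq Y_j\}\, ,\qquad Y_0=Y\, ,\qquad Y_{j+1}=Y_j-\frac{16N}{\ell\,m_j^2}\, .
\]
Choose
\begin{equation}\label{e:a}
a=1+16N\sum_{j<J}m_j^{-2}\leq c\,T^{\,1-1/\sqrt2}\, .
\end{equation}
Then $\cP_J$ is nonempty for small $\ell$.

We claim that for each $j\leq J$ and all small $\ell$, the box $\cP_j$ survives until time $t_j$ in the singular flow of $g$, with $|\Rm|\leq c$ along the way. We also claim that $g(t_j)-\bar g(t_j)\to0$ in $C^2$, uniformly on $\cP_j$, as $\ell\to0$. Both statements are trivial for $j=0$.

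Assume them for $j$, and let $\ell_j=\ell\,m_j/4$. By \eqref{e:m}, the $\varphi$--circles have length at least $4\ell_j$ for $\bar g(t_j)$. Hence, for small $\ell$, every $g(t_j)$--ball in $\cP_j$ of radius $\rho\leq\ell_j$ has volume at least $\rho^3$. Again by \eqref{e:m}, along a path in $\cP_j$ of $g(t_j)$--length $N/\ell_j$ the coordinate $y$ changes by less than $8N/(\ell\,m_j^2)$, while $x$ changes by $O(1/\ell)$. So Proposition \ref{p:local} applies at every point of the box $\cP'$ halfway between $\cP_j$ and $\cP_{j+1}$. Thus $\cP'$ survives until $t_{j+1}$, with $|\Rm|\leq c$.

To prove the convergence, take any sequence $\ell\to0$ and any points $q_\ell\in\cP_{j+1}$. Unwrap the $\varphi$--circle in $\cP'$, and translate by symmetries of $\bar g$ so that the $q_\ell$ stay bounded. We get flows on subsets exhausting $\RR^3$. They are defined on $[0,t_{j+1}]$, have uniformly bounded curvature, and start at $\bar g(0)$. By Shi's local estimates, in the version with bounds on the initial derivatives (see \cite[Chapter 3]{MT}), a subsequence converges smoothly in these coordinates. The limit is a complete flow of bounded curvature starting at $\bar g(0)$, so it is $\bar g(t)$ by the uniqueness theorem of \cite{CZ}. Since the $q_\ell$ were arbitrary, the claims hold for $j+1$.

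The flow is therefore not extinct at time $t_J\geq T$. The theorem follows from \eqref{e:Wa} and \eqref{e:a}, after multiplying $g$ by a universal constant to make its sectional curvature at least $-1$.
\end{proof}

\section{Remarks on the rotationally symmetric case}

We keep the notation of Section \ref{s:lower}, now with $\kappa=1$. On $\Sp^2\times\Sp^1$ the width can be computed exactly:
\begin{equation}\label{e:Wrot}
W(g)=W_0\,\min e^{2u}\, ,
\end{equation}
where $W_0>0$ is the width of the corresponding class of sweep--outs of the unit $\Sp^2$. Indeed, the inclusion of the smallest $\Sp^2$ and the projection onto it are both $1$--Lipschitz, and they induce inverse isomorphisms on $\pi_3$.

\begin{proof}[Proof of Theorem \ref{t:rot}]
Let $\theta=2\sqrt2-2$. By Lemma \ref{l:area} and the argument of Section \ref{s:upper}, \eqref{e:rot} follows once we show that
\begin{equation}\label{e:rotF}
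F_\theta\geq-\frac1{\sqrt2\,(t+C)}\, .
\end{equation}
We may assume $C>0$. At a pole, $k=l=R/6\geq-1/(4(t+C))$, which gives \eqref{e:rotF}. Elsewhere \eqref{e:warp} yields $k_s=-2p(k-l)$ and
\[
\Box k=2k^2+2l^2-4p^2(k-l)\, ,\qquad\Box l=2l^2+2kl+2p^2(k-l)\, .
\]
At a negative minimum of $k=K-p^2$ we have $p\neq0$, so $k=l$ and $\Box k=4k^2$. Hence $k\geq-1/(4(t+C))$ everywhere. Where $k\leq l$, this gives \eqref{e:rotF}, since there $F_\theta\geq(2+\theta)k=2\sqrt2\,k$.

Where $k\geq l$, $F_\theta$ equals $F:=\theta k+2l=2\sqrt2\,k-2(k-l)$. The equations above give
\begin{equation}\label{e:boxF}
\Box F=\sqrt2\,F^2+4(1-\theta)\,K\,(k-l)\, .
\end{equation}
At any point where $F<-1/(\sqrt2\,(t+C))$, the bound for $k$ forces $k>l$, and so $\Box F\geq\sqrt2\,F^2$. The maximum principle now gives \eqref{e:rotF}.

For the last assertion, fix $T$, take $u_0$ from Lemma \ref{l:model}, and start the flow on $\Sp^2\times(\RR/P\ZZ)$ at $dx^2+r^2e^{2u_0}g_{\Sp^2}$. We may take $C=1/8$. Since $\Box K\leq2K^2$, for large $r$ we have $K\leq2r^{-2}$ up to time $T$. Then \eqref{e:warp} bounds $p$ and $w$ on $[0,T]$, uniformly in $r$. So the flow is smooth on $[0,T]$. By compactness and uniqueness, as in Step 3 above, $u-\log r$ converges to the solution in Lemma \ref{l:model} as $r\to\infty$. By \eqref{e:Wrot}, for large $r$,
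\[
W(g(T))\geq\tfrac13\,(1+T)^{1/\sqrt2}\,W(g(0))\, .
\]
Since $T$ is arbitrary, no coefficient below $1/\sqrt2$ is possible.
\end{proof}

\begin{remark}
The proof of \eqref{e:main} uses only that $g(0)$ is $C$--pinched, with $\theta_1=\theta_0$. Under that hypothesis the coefficient $e-2$ is optimal. To see this, let $0<\omega<(e-2)/2$ and take
\[
u=\log r-\epsilon^2\omega\cos(s/\epsilon)\qquad\text{on }\Sp^2\times(\RR/2\pi\epsilon\ZZ)\, .
\]
As $r\to\infty$ and $\epsilon\to0$, we have $k\to0$ and $|l|\leq\omega+o(1)$. So the metric is eventually $1$--pinched, by \eqref{e:glow}. By \eqref{e:Wrot}, the initial value of $W'/W$ tends to $2\omega$.

Closing the gap in \eqref{e:pstar} from above will therefore need more than this pinching. In \eqref{e:boxF} the extra input is the positive curvature $K$ of the symmetry orbits, and we have found no substitute for it in general.
\end{remark}

\appendix

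\section{Pseudolocality for collapsed regions}

Let $\cM$ be a singular Ricci flow with time slices $\cM_t$. We use the following form of pseudolocality.

\begin{itemize}
\item[(P)] There is a universal $\sigma\in(0,1)$ with this property. If $B(x,r)\subset\cM_{t_0}$ is relatively compact, has $|\Rm|\leq r^{-2}$, and has volume at least $r^3/32$, then $x$ survives until $t_0+\sigma r^2$, with $|\Rm|\leq\sigma^{-1}r^{-2}$ along its worldline.
\end{itemize}

Indeed, the hypotheses make a smaller ball of definite relative size almost Euclidean. Lai's extension \cite[Theorem 6.1]{La} of Perelman's theorem \cite[10.1]{Pe2} to singular flows then shows that the balls of radius $\epsilon r$ about the worldline are unscathed for a time $(\epsilon r)^2$. It also gives $|\Rm|\leq(t-t_0)^{-1}+(\epsilon r)^{-2}$ on them. Since the initial curvature is bounded, \cite[Theorem 3.1]{Ch} removes the term $(t-t_0)^{-1}$, at the cost of a universal factor.

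On a region collapsed at scale $\ell$, (P) gives control only for a time of order $\ell^2$. The next result gives a definite time if the region has size of order $1/\ell$. This is the natural size, because the tip of a cigar of circumference $\ell$ travels with speed of order $1/\ell$.

\begin{proposition}\label{p:local}
There are universal constants $\tau,N>0$ such that the following holds for $0<\ell\leq1/2$. Suppose that $B=B(q,N/\ell)\subset\cM_{t_0}$ is relatively compact, that $|\Rm|\leq1$ on $B$, and that every ball of radius $\rho\leq\ell$ in $B$ has volume at least $\rho^3$. Then $q$ survives until $t_0+\tau$, with $|\Rm|\leq4$ along its worldline.
\end{proposition}

\begin{proof}
Take $t_0=0$ and put $\Lambda=1/\sigma$. We will choose $\tau\leq1/2$ small and $V$ large, both universal, and set $N=V+1$. Let $d$ be the distance in $\cM_t$ from $q(t)$, and define
\[
h=\frac{V(1-t)}{\ell}-\sqrt{d^2+\ell^2}\, ,\qquad\Omega_t=\{h\geq0\}\subset\cM_t\, .
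\]
Say that $t_1\leq\tau$ is \emph{good} if $q$ survives until $t_1$, the set $\Omega=\bigcup_{t\leq t_1}\Omega_t$ is compact, and $|\Rm|\leq\Lambda\ell^{-2}$ on $\Omega$.

Recall from \cite[Lemma 8.3(b)]{Pe2} that if $|\Rm|\leq\Lambda\ell^{-2}$ along a minimizing geodesic, then its length decreases at a rate of at most $c\sqrt\Lambda/\ell$. We take $V$ much larger than $c\sqrt\Lambda$. Applying (P) with $r=\ell$ at every point of the closed initial ball of radius $V/\ell$ then shows that $\min\{\sigma\ell^2,\tau\}$ is good.

Suppose that $t_1$ is good. We first improve the curvature bound on $\Omega$. The estimate just recalled and the Laplacian comparison theorem give, in the barrier sense,
\begin{equation}\label{e:h}
\partial_th\leq-\frac V{2\ell}\, ,\qquad\Box h\leq-\frac V{2\ell}\, ,\qquad|\nabla h|\leq1\, .
\end{equation}
In particular, worldlines through $\Omega$ stay in $\Omega$ back to time $0$. Set
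\[
\Psi=2+\frac t\tau+\frac{\Lambda}{(h+\ell)^2}\, .
\]
Since $h+\ell\geq\ell$ on $\Omega$, \eqref{e:h} gives
\[
\Box\Psi\geq\frac1\tau+\frac{\Lambda\,(V-6)}{(h+\ell)^4}\, ,\qquad\text{while}\qquad\Psi^2\leq18+\frac{2\Lambda^2}{(h+\ell)^4}\, .
\]
Let $c_0$ be a universal constant with $\Box|\Rm|\leq c_0|\Rm|^2$. For small $\tau$ and large $V$ we get $\Box\Psi>c_0\Psi^2$. Also, $\Psi>|\Rm|$ at $t=0$ and on $\{h=0\}$. The maximum principle therefore gives
\begin{equation}\label{e:Psi}
|\Rm|\leq\Psi\qquad\text{on }\Omega\, .
\end{equation}
By \eqref{e:h} and \eqref{e:Psi}, along any worldline in $\Omega$,
\[
\int|\Rm|\,dt\leq3\tau+\Lambda\int_0^\infty\Big(\ell+\frac{Vs}{2\ell}\Big)^{-2}ds=3\tau+\frac{2\Lambda}V\, .
\]
Making this small, we obtain
\begin{equation}\label{e:bilip}
\tfrac12\,g(0)\leq g(t)\leq2\,g(0)\qquad\text{on }\Omega_t\, .
\end{equation}

Next we extend the good interval. Suppose that $\sigma\ell^2\leq t_1<\tau$. Put
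\[
t'=t_1-\sigma\ell^2/2\, ,\qquad H=2\sqrt\Lambda+1\, ,\qquad E=\{h\geq H\ell\}\subset\Omega_{t'}\, .
\]
For $x\in E$, the ball $B(x,\ell)$ lies in $\Omega_{t'}$. By \eqref{e:Psi}, it has $|\Rm|\leq3+\ell^{-2}/4\leq\ell^{-2}$. By \eqref{e:bilip}, it contains the time $0$ ball of radius $\ell/2$ with the same center, and so has volume at least $2^{-3/2}(\ell/2)^3\geq\ell^3/32$. By (P), the compact set $E$ survives until $t'+\sigma\ell^2$, with $|\Rm|\leq\Lambda\ell^{-2}$.

At time $t'$, the distance from $q$ to $\partial E$ is at least $V(1-t')/\ell-(H+1)\ell$. Afterwards it decreases at a rate of at most $V/(2\ell)$. If $V\sigma/4>H+1$, it follows that
\[
\Omega_t\subset E(t)\qquad\text{for }\ t_1\leq t\leq\min\{t_1+\sigma\ell^2/2,\,\tau\}\, .
\]
So $\min\{t_1+\sigma\ell^2/2,\tau\}$ is good.

After finitely many steps, $\tau$ is good. Finally, $h+\ell\geq V/(2\ell)$ at $q(t)$, so \eqref{e:Psi} gives $|\Rm|\leq4$ there.
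\end{proof}

\begin{thebibliography}{CM2}

\bibitem[Ba]{Ba} R. Bamler, \emph{Long-time behavior of $3$-dimensional Ricci flow, B: Evolution of the minimal area of simplicial complexes under Ricci flow}, Geom. Topol. 22 (2018).

\bibitem[BK]{BK} R. Bamler and B. Kleiner, \emph{Uniqueness and stability of Ricci flow through singularities}, Acta Math. 228 (2022).

\bibitem[Ch]{Ch} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009); arXiv:0706.3081.

\bibitem[CXZ]{CXZ} B.-L. Chen, G. Xu and Z. Zhang, \emph{Local pinching estimates in $3$-dim Ricci flow}, arXiv:1206.1814.

\bibitem[CZ]{CZ} B.-L. Chen and X.-P. Zhu, \emph{Uniqueness of the Ricci flow on complete noncompact manifolds}, J. Differential Geom. 74 (2006).

\bibitem[CM1]{CM1} T. H. Colding and W. P. Minicozzi II, \emph{Estimates for the extinction time for the Ricci flow on certain $3$-manifolds and a question of Perelman}, J. Amer. Math. Soc. 18 (2005).

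\bibitem[CM2]{CM2} T. H. Colding and W. P. Minicozzi II, \emph{Width and finite extinction time of Ricci flow}, Geom. Topol. 12 (2008); arXiv:0707.0108.

\bibitem[Ha1]{Ha1} R. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. 24 (1986).

\bibitem[Ha2]{Ha2} R. Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry II, International Press, 1995.

\bibitem[Ha3]{Ha3} R. Hamilton, \emph{Non-singular solutions of the Ricci flow on three-manifolds}, Comm. Anal. Geom. 7 (1999).

\bibitem[Iv]{Iv} T. Ivey, \emph{Ricci solitons on compact three-manifolds}, Differential Geom. Appl. 3 (1993).

\bibitem[KL]{KL} B. Kleiner and J. Lott, \emph{Singular Ricci flows I}, Acta Math. 219 (2017).

\bibitem[La]{La} Y. Lai, \emph{Producing 3d Ricci flows with non-negative Ricci curvature via singular Ricci flows}, Geom. Topol. 25 (2021); arXiv:2004.05291.

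\bibitem[LY]{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986).

\bibitem[LS]{LS} J. Lott and N. Sesum, \emph{Ricci flow on three-dimensional manifolds with symmetry}, Comment. Math. Helv. 89 (2014).

\bibitem[MT]{MT} J. Morgan and G. Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Math. Monographs 3, 2007.

\bibitem[Pe1]{Pe1} G. Perelman, \emph{Finite extinction time for the solutions to the Ricci flow on certain three-manifolds}, arXiv:math/0307245.

\bibitem[Pe2]{Pe2} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem[Ra]{Ra} D. Ramos, \emph{An asymptotically cusped three dimensional expanding gradient Ricci soliton}, arXiv:1211.4513.

\end{thebibliography}

\end{document}
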